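\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calPN}{\mathcal{PN}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\SDP}{\mathcal{SDP}}
\newcommand{\Hferro}{\mathcal{H}_{\mathrm{ferro}}}
\newcommand{\Iferro}{\mathcal{I}_{\mathrm{ferro}}}
\newcommand{\Ianti}{\mathcal{I}_{\mathrm{anti}}}
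\newcommand{\Bools}{\{0,1\}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\fclone}[1]{\langle{#1}\rangle}
\newcommand{\ofclone}[1]{\langle{#1}\rangle_{\omega}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\symd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Lattice of Functional Clones: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov, Goldberg, Jerrum, Richerby and \v{Z}ivn\'y determined a sublattice of
the lattice of functional clones that relates the Ising model, perfect matchings,
self-duality and the signs of Fourier coefficients. We give a short,
self-contained proof of their theorem. The upper half of the lattice is derived
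from one self-dual NAND gate, and the lower half from two arguments that compare
two copies of a function.
\end{abstract}

\section{Introduction}

Relational clones describe which relations can be expressed by a given set of
constraints. Functional clones, introduced by Bulatov, Dyer, Goldberg, Jerrum and
McQuillan~\cite{LSM}, play this role for weighted counting problems. In the
language of statistical physics, the clone generated by a set of interactions
consists of the unnormalised marginals of the spin systems built from them.

The main theorem of Bulatov, Goldberg, Jerrum, Richerby and
\v{Z}ivn\'y~\cite{BGJRZ} places ten natural clones in a lattice
(Figure~\ref{fig:lattice}). It also identifies the clones of the ferromagnetic and
antiferromagnetic Ising models and establishes four maximality statements. Some
of these clones were later used in approximate counting by Backens et
al.~\cite{BBGMZ}. We know of no proof of the theorem other than the original one.
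Here we prove the whole theorem, with three main simplifications.

The first concerns the fact that a single antiferromagnetic interaction, with
constants, generates all self-dual functions. In~\cite{BGJRZ}, the logarithm of
the target function is expanded into parity functions, these are built from a
gadget with tuned weights, and functions with zeros are treated separately.
Dirichlet's approximation theorem and an analysis of series--parallel gadgets are
used to reduce to finitely many constants and one interaction. We replace all of
this by one gate, which generates every integer-valued self-dual function of
positive arity \emph{exactly}. Rounding then finishes the proof.

The second concerns the clone~$\calP$ of functions with non-negative Fourier
coefficients. Its maximality is deduced in~\cite{BGJRZ} from three expressibility
results of~\cite{LSM}. We observe that adding any new function to~$\calP$ yields
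an antiferromagnetic interaction, and hence all self-dual functions. So the
maximality of~$\calP$ follows from that of the self-dual clone, which is easy.

The third concerns match-circuits and even-circuits. In~\cite{BGJRZ}, gadgets are
constructed to show that each kind of circuit defines a functional clone. The
matching clone is then separated from the hypergraph Ising clone using a family
of circuits built on~$K_6$ and the closure theorem for log-supermodular functions
from~\cite{LSM}. We need none of these steps. One direction of the separation is
witnessed by an unweighted four-cycle. The other is a switching argument applied
directly to a sum of products.

Several of the ideas are borrowed. Encoding logic in Ising ground states is well
established~\cite{Biamonte,GP,WFB} and underlies the universal spin models of De
las Cuevas and Cubitt~\cite{DlCC}. Our gate is the NAND Hamiltonian of Whitfield,
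Faccin and Biamonte~\cite{WFB}, with all three of its parameters equal to~$1$ and
with the external field replaced, in the usual way, by an extra spin. Representing
integer weights as numbers of solutions is also standard. Lemma~\ref{lem:ginibre}
is Ginibre's method of duplicate variables~\cite{Ginibre}, and
Theorem~\ref{thm:even} is van der Waerden's high-temperature
expansion~\cite{VdW}. Lemma~\ref{lem:switch} has the form of Lebowitz's
inequality~\cite{Lebowitz}. It is proved for a single match-circuit
in~\cite{BGJRZ}, by path switching of the kind used by Jerrum and
Sinclair~\cite{JS}. The fact that switching also accommodates parity constraints
is central to McQuillan's work on windability~\cite{McQuillan}.
From~\cite{BGJRZ} we also keep the routine inclusions, the outline of
Lemma~\ref{lem:SDmax}, the use of a parity function to detect a negative Fourier
coefficient, and the example~$I_4^{1/2}$.

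The only outside facts used in the proof are Fourier inversion on the cube and
the completeness of NAND: every Boolean function of at least one variable is
computed by a circuit of two-input NAND gates, where the inputs of a gate may
coincide.

\subsection{Functional clones}
\label{sec:clones}

Write $\calB_k$ for the set of functions $\Bools^k\to\mathbb{R}_{\geq0}$ and put
$\calB=\bigcup_{k\geq0}\calB_k$. Thus $\calB_0$ is the set of non-negative
constants. Let $\EQ(x,y)$ be $1$ if $x=y$ and $0$ otherwise.

A \emph{functional clone} is a subset of~$\calB$ that contains~$\EQ$ and is closed
under four operations: adding a fictitious argument, permuting arguments,
multiplying two functions of the same arity, and summing over an argument. The
smallest one containing~$\calF$ is denoted by~$\fclone{\calF}$. A functional
clone~$\calC$ is an \emph{$\omega$-clone} if, for every finite $S\subseteq\calC$,
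it contains all pointwise limits of sequences in $\fclone{S}$ of fixed arity. The
smallest $\omega$-clone containing~$\calF$ is denoted by~$\ofclone{\calF}$.

We use two immediate consequences of the definitions. First, $\fclone{\calF}$
consists of the functions
\begin{equation}
\label{eq:pps}
  g(\bx)=\sum_{\by\in\Bools^m}\ \prod_{j=1}^{\ell} f_j(\bz_j)\,,
\end{equation}
where $m\geq0$, $\ell\geq1$, $f_j\in\calF\cup\{\EQ\}$, and each $\bz_j$ is a tuple
of variables from $\bx$ and~$\by$, possibly with repetitions. Indeed, this set of
functions is closed under the four operations. Conversely, the operations produce
every such formula, since a repeated variable can be replaced by a new summed
variable tied to it by~$\EQ$.

Second, the four operations are continuous, so the topological closure of a
functional clone, taken in each arity, is an $\omega$-clone. In particular, every
function in $\ofclone{\calF}$ is a pointwise limit of functions
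in~$\fclone{\calF}$.

\subsection{Lattices of clones}

Ordered by inclusion, the $\omega$-clones form a lattice~$\calL_\omega$, with meet
$\calC\cap\calD$ and join $\ofclone{\calC\cup\calD}$. For $\omega$-clones
$\calC\subseteq\calD$, we call $\calC$ \emph{maximal} in~$\calD$ if no
$\omega$-clone lies strictly between them. Equivalently,
$\ofclone{\calC\cup\{f\}}=\calD$ for all $f\in\calD\setminus\calC$.

\section{Notation and the clones in the lattice}

Let $[k]=\{1,\dots,k\}$. We write $\oplus$ for addition modulo~$2$, $\bzero$
and~$\bone$ for the constant tuples, and $\overline{\bx}=\bx\oplus\bone$. Given
$\bx\in\Bools^k$, put $s_i=(-1)^{x_i}$ and $s_A=\prod_{i\in A}s_i$ for
$A\subseteq[k]$. Every $f\in\calB_k$ has a unique \emph{Fourier expansion}
\[
  f(\bx)=\sum_{A\subseteq[k]}\fhat(A)\,s_A\,,\qquad\text{where}\qquad
  \fhat(A)=2^{-k}\sum_{\bx} s_A\,f(\bx)\,.
\]
We abbreviate $\fhat(\{1,2\})$ to $\fhat(12)$, and so on.

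\begin{definition}
For $\lambda\geq0$, the \emph{Ising function} $I_k^\lambda\in\calB_k$ takes the
value~$1$ at $\bzero$ and~$\bone$, and the value~$\lambda$ elsewhere.
\end{definition}

\begin{definition}
A \emph{circuit} of arity~$k$ is a graph with positive edge weights that has $k$
\emph{external} vertices $u_1,\dots,u_k$ of degree one and $n\geq k$
\emph{internal} vertices. Edges at external vertices have weight~$1$. The weight
$w(X)$ of a set~$X$ of edges is the product of the weights of its members. We
call~$X$ a \emph{perfect matching} if every internal vertex has degree one in~$X$,
and an \emph{even subgraph} if every internal vertex has even degree in~$X$.

As a \emph{match-circuit}, the circuit implements the function that sends
$A\subseteq[k]$ to the total weight of the perfect matchings that cover $u_i$
exactly when $i\in A$. If all weights are at most~$1$, it is also an
\emph{even-circuit}, and as such it implements the corresponding sum over even
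subgraphs.
\end{definition}

\begin{definition}
The following subsets of~$\calB$ are those of~\cite{BGJRZ}.
\begin{itemize}
\item $\SD$ is the set of \emph{self-dual} functions, those with
  $f(\overline{\bx})=f(\bx)$ for all~$\bx$.
\item $\calP$ is the set of functions with $\fhat(A)\geq0$ for all~$A$.
\item $\calPN$ is the set of functions with $(-1)^{|A|}\fhat(A)\geq0$ for all~$A$.
\item $\SDP=\SD\cap\calP\cap\calPN$.
\item $\calM$ is the set of functions~$f$ for which some match-circuit
  implements~$\fhat$.
\item $\calE$ is the set of functions~$cf$, with $c\geq0$, for which some
  even-circuit implements~$\fhat$.
\item $\Iferro=\ofclone{\calB_0\cup\{I_2^\lambda\mid 0\leq\lambda\leq1\}}$ and
  $\Ianti=\ofclone{\calB_0\cup\{I_2^\lambda\mid\lambda\geq1\}}$.
\item $\Hferro=\ofclone{\calB_0\cup\{I_k^\lambda\mid k\geq2,\ 0\leq\lambda\leq1\}}$.
\end{itemize}
\end{definition}

\section{Main theorem}

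Let $\calL'$ be the family of sets displayed in Figure~\ref{fig:lattice}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=2.4,yscale=1.15]
  \node (B)   at (0,6)  {$\calB$};
  \node (SD)  at (-1,5) {$\SD$};
  \node (P)   at (0,5)  {$\calP$};
  \node (PN)  at (1,5)  {$\calPN$};
  \node (SDP) at (0,4)  {$\SDP$};
  \node (J)   at (0,3)  {$\ofclone{\ofclone{\calM}\cup\Hferro}$};
  \node (M)   at (-1,2) {$\ofclone{\calM}$};
  \node (H)   at (1,2)  {$\Hferro$};
  \node (K)   at (0,1)  {$\ofclone{\calM}\cap\Hferro$};
  \node (I)   at (0,0)  {$\Iferro$};
  \foreach \v in {SD,P,PN} {\draw (B)--(\v); \draw (\v)--(SDP);}
  \foreach \v in {M,H} {\draw (J)--(\v); \draw (\v)--(K);}
  \draw[dashed] (SDP)--(J);
  \draw[dashed] (K)--(I);
\end{tikzpicture}
\caption{The lattice $\calL'$ of~\cite{BGJRZ}.}
\label{fig:lattice}
\end{figure}

\begin{theorem}[\cite{BGJRZ}]
\label{thm:main}
The members of~$\calL'$ are $\omega$-clones. They form a sublattice
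of~$\calL_\omega$ whose meets and joins are given by Figure~\ref{fig:lattice}.
They are pairwise distinct, except that the two ends of a dashed line may
coincide. Moreover,
\begin{enumerate}[(i)]
\item $\SD=\Ianti$;
\item $\Iferro=\ofclone{\calE}$;
\item each of $\SD$, $\calP$ and $\calPN$ is maximal in~$\calB$;
\item $\SDP$ is maximal in~$\SD$.
\end{enumerate}
\end{theorem}

The proof is assembled in Section~\ref{sec:lattice}.

\section{Clones defined by Fourier coefficients}

Define the \emph{complement} of~$f$ by $\overline{f}(\bx)=f(\overline{\bx})$.
Complementation fixes~$\EQ$ and commutes with the four operations and with limits,
so it is an automorphism of~$\calL_\omega$. It multiplies $\fhat(A)$
by~$(-1)^{|A|}$. Hence it exchanges $\calP$ and~$\calPN$, and $f$~is self-dual if
and only if $\fhat(A)=0$ whenever $|A|$~is odd.

\begin{lemma}
\label{lem:three}
$\SD$, $\calP$ and $\calPN$ are pairwise incomparable $\omega$-clones
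containing~$\calB_0$. Any two of them intersect in~$\SDP$.
\end{lemma}
\begin{proof}
All three sets are topologically closed and contain $\calB_0$ and
$\EQ=\tfrac12(1+s_1s_2)$. The four operations preserve $\SD$, since it is the set
of fixed points of complementation. They also preserve~$\calP$: products do so
because $s_As_{A'}=s_{A\symd A'}$, summing over~$x_i$ deletes the monomials
containing~$s_i$ and doubles the others, and the other two operations only rename
monomials. By complementation, they preserve~$\calPN$.

Membership of any two of the sets says that $\fhat(A)=0$ for odd~$|A|$ and
$\fhat(A)\geq0$ for even~$|A|$, which implies membership of the third. Finally,
$1-s_1s_2$ lies only in~$\SD$, $1+s_1$ only in~$\calP$, and $1-s_1$ only
in~$\calPN$.
\end{proof}

Note that $\calP$ is closed under non-negative linear combinations. It contains
the indicator function of every linear subspace of~$\mathbb{F}_2^k$, because such
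a function is a product of factors $\tfrac12(1+s_A)$.

\section{Self-dual functions}

\subsection{Generation by one Ising interaction}

\begin{lemma}
\label{lem:ground}
If an $\omega$-clone contains $\calB_0$ and a non-zero function~$f$, then it
contains the indicator function of the set on which $f$ attains its maximum.
\end{lemma}
\begin{proof}
Take the limit of the powers of the single function $f/\max f$.
\end{proof}

\begin{theorem}
\label{thm:anti}
If an $\omega$-clone~$\calC$ contains $\calB_0$ and $I_2^\lambda$ for some
$\lambda>1$, then $\SD\subseteq\calC$.
\end{theorem}
\begin{proof}
Multiply $I_2^\lambda$ over the ten pairs of positions in the tuple
$(p,q,z,r,r)$. The result is $\lambda^{j(5-j)}$, where $j=p+q+z+2r$. By
Lemma~\ref{lem:ground}, $\calC$~contains
\[
  R(p,q,z,r)=\begin{cases}
     \ 1 &\text{if } p+q+z+2r\in\{2,3\}\,,\\
     \ 0 &\text{otherwise.}
  \end{cases}
\]
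This function is self-dual, and $R(p,q,0,r)=1$ if and only if
$r=\mathrm{NAND}(p,q)$.

We claim that $\fclone{\{R\}}$ contains every integer-valued $N\in\SD$ of positive
arity. Write its arguments as $(z,\bx)$. Choose $m\geq1$ with $2^m\geq\max N$, and
a Boolean function $\varphi(\bx,\by)$ that, for each~$\bx$, is zero for exactly
$N(0,\bx)$ tuples $\by\in\Bools^m$. Take a NAND circuit for~$\varphi$ and introduce
a variable for the output of each gate. Form the product of
\begin{itemize}
\item a factor $R(p,q,z,r)$ for each gate, where $p,q$ are its inputs and $r$ is
  its output, and
\item a factor $\EQ(z,o)$, where $o$ is the output of the circuit.
\end{itemize}
Summing over $\by$ and the gate variables gives a function
$N'(z,\bx)\in\fclone{\{R\}}$. When $z=0$, the $R$-factors determine the gate
variables from $\bx$ and~$\by$, and the last factor requires
$\varphi(\bx,\by)=0$. So $N'(0,\bx)=N(0,\bx)$. But $N'$ is self-dual, because $R$
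is. Hence $N'=N$, as claimed.

Now let $f\in\SD$. If $f$ is nullary then $f\in\calB_0\subseteq\calC$. Otherwise,
the functions $2^{-n}\lfloor2^nf\rfloor$ converge to~$f$ and, by the claim, they
all lie in $\fclone{\{R,\tfrac12\}}$. Since $\{R,\tfrac12\}$ is a finite subset
of~$\calC$, we have $f\in\calC$.
\end{proof}

The generators of $\Ianti$ are self-dual, so we obtain the following.

\begin{corollary}
\label{cor:anti}
$\SD=\Ianti$.
\end{corollary}

\subsection{Maximality}

\begin{lemma}
\label{lem:SDmax}
$\SD$ is maximal in~$\calB$.
\end{lemma}
\begin{proof}
Let $f\in\calB\setminus\SD$ and $\calC=\ofclone{\SD\cup\{f\}}$. Choose $\ba$ with
$f(\ba)>f(\overline{\ba})$. The indicator function~$J$ of
$\{(0,\ba),(1,\overline{\ba})\}$ is self-dual, so $\calC$ contains the unary
function $z\mapsto\sum_{\bx}J(z,\bx)f(\bx)$, whose values at $0$ and~$1$ are
$f(\ba)$ and~$f(\overline{\ba})$. By Lemma~\ref{lem:ground}, $\calC$ contains the
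indicator function~$\delta_0$ of~$\{0\}$.

Given any $g\in\calB$, define $h\in\SD$ by $h(0,\bx)=g(\bx)$ and
$h(1,\bx)=g(\overline{\bx})$. Then $g(\bx)=\sum_z\delta_0(z)\,h(z,\bx)$, so
$g\in\calC$.
\end{proof}

\begin{theorem}
\label{thm:max}
$\calP$ and $\calPN$ are maximal in~$\calB$, and $\SDP$ is maximal in~$\SD$.
\end{theorem}
\begin{proof}
Let $f\in\calB_k\setminus\calP$ and choose $A$ with $\fhat(A)<0$. The function
$K(y,z,\bx)=2+(-1)^{y+z}s_A$ lies in~$\calP$, and
\[
  2^{-k}\sum_{\bx}K(y,z,\bx)\,f(\bx)=2\fhat(\emptyset)+(-1)^{y+z}\fhat(A)\,.
\]
Since $f\geq0$, we have $|\fhat(A)|\leq\fhat(\emptyset)$. So the right-hand side is
a positive multiple of $I_2^\lambda(y,z)$ for some $\lambda>1$. By
Theorem~\ref{thm:anti}, every $\omega$-clone containing $\calB_0$, $K$ and~$f$
contains~$\SD$.

In particular, $\ofclone{\calP\cup\{f\}}$ contains~$\SD$. The containment is strict
because $\calP\not\subseteq\SD$, so this clone is~$\calB$ by
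Lemma~\ref{lem:SDmax}. Thus $\calP$ is maximal in~$\calB$ and, by complementation,
so is~$\calPN$.

If $f\in\SD\setminus\SDP$, then $f\notin\calP$ and the set~$A$ above has even size.
Hence $K\in\SD\cap\calP=\SDP$, and so $\ofclone{\SDP\cup\{f\}}=\SD$.
\end{proof}

\section{Even-circuits and match-circuits}

Let $Q_w$ be the circuit consisting of a path $u_1v_1v_2u_2$ whose middle edge has
weight~$w$. As a match-circuit, it implements the Fourier coefficients of
$w+s_1s_2$. As an even-circuit, with $w\leq1$, it implements those of
$1+ws_1s_2$. For $0\leq\lambda<1$, the function
\[
  I_2^\lambda=\tfrac{1+\lambda}{2}+\tfrac{1-\lambda}{2}\,s_1s_2
\]
is a positive multiple of a function of each of these two kinds. The remaining
ferromagnetic function, $I_2^1$, is a constant with two fictitious arguments.

\subsection{Even-circuits}

\begin{theorem}
\label{thm:even}
$\Iferro=\ofclone{\calE}$.
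\end{theorem}
\begin{proof}
The empty circuit gives $\calB_0\subseteq\calE$, and the circuits $Q_w$ give
$I_2^\lambda\in\calE$ for $0\leq\lambda<1$. So $\Iferro\subseteq\ofclone{\calE}$.

Conversely, let $\fhat$ be implemented by an even-circuit with $n$ internal
vertices. Give each vertex~$v$ a sign $\sigma_v=\pm1$, where $\sigma_{u_i}=s_i$.
Then
\[
  \prod_{e=vv'}(1+w_e\sigma_v\sigma_{v'})
     =\sum_X w(X)\prod_v\sigma_v^{\deg_X(v)},
\]
where $X$ ranges over all sets of edges. Sum over the internal signs and divide
by~$2^n$. On the right, only the even subgraphs survive, leaving
$\sum_A\fhat(A)s_A=f$. On the left, each factor is $(1+w_e)I_2^\lambda$ with
$\lambda=(1-w_e)/(1+w_e)\in[0,1)$. So $f$ and its non-negative multiples lie
in~$\Iferro$.
\end{proof}

\subsection{Match-circuits}

\begin{lemma}
\label{lem:between}
Both $\ofclone{\calM}$ and $\Hferro$ contain $\Iferro$ and are contained
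in~$\SDP$. Also, $\EQ\in\calM$.
\end{lemma}
\begin{proof}
An edge of weight~$c$ between two internal vertices implements the constant
$c>0$, and an isolated internal vertex implements~$0$. So
$\calB_0\subseteq\calM$. The disjoint union of such an edge with $Q_w$ shows that
$I_2^\lambda\in\calM$ for $0\leq\lambda<1$, including $\EQ=I_2^0$. Hence
$\Iferro\subseteq\ofclone{\calM}$. By definition, $\Iferro\subseteq\Hferro$.

Let $f\in\calM$ be non-zero, and let its circuit have $n$ internal vertices.
Clearly $f\in\calP$. A matching that contributes to $\fhat(A)$ covers $n+|A|$
vertices, so this number is even. Since $\fhat(\emptyset)>0$, it follows that $n$
is even and that $\fhat(A)=0$ for odd~$|A|$. Thus $\calM\subseteq\SDP$.

Finally, for $0\leq\lambda\leq1$, the function
$I_k^\lambda=\lambda+(1-\lambda)I_k^0$ is self-dual. It lies in~$\calP$ because
$I_k^0$ is the indicator function of the subspace $\{\bzero,\bone\}$. So the
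$\omega$-clone $\SDP$ contains the generators of both $\ofclone{\calM}$
and~$\Hferro$.
\end{proof}

\subsection{Separating $\ofclone{\calM}$ and $\Hferro$}

For each of the two clones, we establish a property that fails in the other.
Write $g_{\bt}(\bx)=g(\bx\oplus\bt)$.

\begin{lemma}
\label{lem:ginibre}
If $g\in\Hferro$, then $g\,g_{\bt}\in\calP$ for every~$\bt$.
\end{lemma}
\begin{proof}
Constants have this property. If $g=\lambda+(1-\lambda)E$, where $E=I_k^0$ and
$0\leq\lambda\leq1$, then
\[
  g\,g_{\bt}=\lambda^2+\lambda(1-\lambda)(E+E_{\bt})+(1-\lambda)^2E\,E_{\bt}\,.
\]
Here $E+E_{\bt}$ is a positive multiple of the indicator function of the subspace
$\{\bzero,\bone,\bt,\overline{\bt}\}$, and $E\,E_{\bt}$ is $E$ or~$0$. So all the
generators, including~$\EQ$, have the property.

Since $\calP$ is a topologically closed clone, the property is preserved by
fictitious arguments, permutations, products and limits. It is preserved by
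summation because, if $g(\bx)=\sum_yf(\bx,y)$, then
\[
  g(\bx)\,g(\bx\oplus\bt)
     =\sum_{b\in\Bools}\Big(\sum_{y}f(\bx,y)\,f(\bx\oplus\bt,y\oplus b)\Big),
\]
and each of the two bracketed functions lies in~$\calP$ when $f$ has the property.
\end{proof}

\begin{lemma}
\label{lem:switch}
Every $4$-ary function $g\in\ofclone{\calM}$ satisfies
\begin{equation}
\label{eq:four}
  \ghat(\emptyset)\,\ghat(1234)\leq
  \ghat(12)\,\ghat(34)+\ghat(13)\,\ghat(24)+\ghat(14)\,\ghat(23)\,.
\end{equation}
\end{lemma}
\begin{proof}
The inequality survives limits and $\EQ\in\calM$, so we may assume that $g$ is
given by~\eqref{eq:pps} with every $f_j\in\calM$. Take disjoint match-circuits for
the factors and one new vertex for each variable. Identify every external vertex
with the variable in the corresponding argument position. In the resulting
multigraph, where loops count twice towards degrees, call an edge set~$X$
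\emph{admissible} if every internal vertex has degree one in~$X$. Let $\partial X$
be the set of variables of odd degree in~$X$.

An admissible set is just a choice of one perfect matching in each circuit. So
multiplying out the Fourier expansions of the factors gives
\[
  \prod_j f_j(\bz_j)=\sum_{X\text{ admissible}}w(X)\prod_{z\in\partial X}(-1)^z.
\]
Summing over~$\by$ removes the terms in which $\partial X$ contains a variable
of~$\by$. Hence, identifying $x_i$ with~$i$, the coefficient $\ghat(A)$ is $2^m$
times the total weight of the admissible sets with $\partial X=A$.

Let $X$ and $Y$ be admissible, with $\partial X=\emptyset$ and $\partial Y=[4]$.
The vertices of odd degree in $D=X\symd Y$ are exactly $x_1,\dots,x_4$. Each
component of~$D$ has an even number of these, so $D$ contains a simple path~$\pi$
from $x_1$ to some $x_i$ with $i\neq1$. Choose $\pi$ by a rule that depends only
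on~$D$, and put
\[
  X'=X\symd\pi\,,\qquad Y'=Y\symd\pi\,.
\]
When $\pi$ passes through an internal vertex of a circuit, it uses the unique
$X$-edge and the unique $Y$-edge there. So $X'$ and $Y'$ are admissible, with
$\partial X'=\{1,i\}$ and $\partial Y'=[4]\setminus\{1,i\}$. Edges have only moved
from one set to the other, so $w(X')\,w(Y')=w(X)\,w(Y)$. The map
$(X,Y)\mapsto(X',Y')$ is injective, since $X'\symd Y'=D$ determines~$\pi$. Summing
over all pairs $(X,Y)$ gives~\eqref{eq:four}.
\end{proof}

\begin{corollary}
\label{cor:incomp}
Neither of $\ofclone{\calM}$ and $\Hferro$ contains the other.
\end{corollary}
\begin{proof}
Take the four-cycle $v_1v_2v_4v_3$ with pendant edges $u_1v_1$, $u_2v_2$ and
$u_3v_3$, and give every edge weight~$1$. This match-circuit has two perfect
matchings for $A=\emptyset$, one for each of $A=\{1,2\}$ and $A=\{1,3\}$, and no
others. So the non-negative function $f=2+s_1(s_2+s_3)$ lies in~$\calM$. For
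$\bt=(1,0,0)$,
\[
  f\,f_{\bt}=4-(s_2+s_3)^2=2-2s_2s_3\notin\calP\,,
\]
so $f\notin\Hferro$ by Lemma~\ref{lem:ginibre}.

In the other direction, $\Hferro$ contains
$I_4^{1/2}=\tfrac12+\tfrac1{16}\sum_{|A|\text{ even}}s_A$. For this function, the
left side of~\eqref{eq:four} is $9/256$ and the right side is $3/256$. So it is
not in~$\ofclone{\calM}$.
\end{proof}

\section{The lattice $\calL'$}
\label{sec:lattice}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:three}, $\SD$, $\calP$ and $\calPN$ are $\omega$-clones. The
other members of~$\calL'$ are $\omega$-clones by definition or are intersections
of $\omega$-clones. Lemmas \ref{lem:three} and~\ref{lem:between} give every
inclusion in Figure~\ref{fig:lattice}.

The clones $\SD$, $\calP$ and $\calPN$ are pairwise incomparable by
Lemma~\ref{lem:three}, and $\ofclone{\calM}$ and $\Hferro$ are incomparable by
Corollary~\ref{cor:incomp}. Therefore every solid line is a strict inclusion, and
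two members can coincide only if they are the ends of a dashed line.

Meets and joins need to be checked only for incomparable pairs. Any two of $\SD$,
$\calP$ and $\calPN$ have meet $\SDP$ by Lemma~\ref{lem:three}. They have
join~$\calB$ by Lemma~\ref{lem:SDmax} and Theorem~\ref{thm:max}. The meet and join
of $\ofclone{\calM}$ and $\Hferro$ are as drawn, by definition.

Finally, (i) is Corollary~\ref{cor:anti} and (ii) is Theorem~\ref{thm:even}, while
Lemma~\ref{lem:SDmax} and Theorem~\ref{thm:max} give (iii) and~(iv).
\end{proof}

\begin{thebibliography}{10}

\bibitem{BBGMZ}
Miriam Backens, Andrei Bulatov, Leslie~Ann Goldberg, Colin McQuillan, and
Stanislav \v{Z}ivn\'y.
\newblock Boolean approximate counting CSPs with weak conservativity, and
implications for ferromagnetic two-spin.
\newblock {\em J. Comput. System Sci.}, 109:95--125, 2020. arXiv:1804.04993.

\bibitem{Biamonte}
Jacob~D. Biamonte.
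\newblock Non-perturbative $k$-body to two-body commuting conversion Hamiltonians
and embedding problem instances into Ising spins.
\newblock {\em Phys. Rev. A}, 77:052331, 2008. arXiv:0801.3800.

\bibitem{LSM}
Andrei Bulatov, Martin Dyer, Leslie~Ann Goldberg, Mark Jerrum, and Colin McQuillan.
\newblock The expressibility of functions on the Boolean domain, with applications
to counting CSPs.
\newblock {\em J. ACM}, 60(5):32, 2013.

\bibitem{BGJRZ}
Andrei Bulatov, Leslie~Ann Goldberg, Mark Jerrum, David Richerby, and Stanislav
\v{Z}ivn\'y.
\newblock Functional clones and expressibility of partition functions.
\newblock {\em Theoret. Comput. Sci.}, 687:11--39, 2017. arXiv:1609.07377.

\bibitem{DlCC}
Gemma De~las Cuevas and Toby~S. Cubitt.
\newblock Simple universal models capture all classical spin physics.
\newblock {\em Science}, 351(6278):1180--1183, 2016.

\bibitem{Ginibre}
Jean Ginibre.
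\newblock General formulation of Griffiths' inequalities.
\newblock {\em Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem{GP}
Mile Gu and \'Alvaro Perales.
\newblock Encoding universal computation in the ground states of Ising lattices.
\newblock {\em Phys. Rev. E}, 86:011116, 2012. arXiv:1204.1084.

\bibitem{JS}
Mark Jerrum and Alistair Sinclair.
\newblock Approximating the permanent.
\newblock {\em SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem{Lebowitz}
Joel~L. Lebowitz.
\newblock GHS and other inequalities.
\newblock {\em Comm. Math. Phys.}, 35:87--92, 1974.

\bibitem{McQuillan}
Colin McQuillan.
\newblock Approximating Holant problems by winding.
\newblock arXiv:1301.2880, 2013.

\bibitem{VdW}
B.~L. van~der Waerden.
\newblock Die lange Reichweite der regelm\"a{\ss}igen Atomanordnung in
Mischkristallen.
\newblock {\em Z. Physik}, 118:473--488, 1941.

\bibitem{WFB}
James~D. Whitfield, Mauro Faccin, and Jacob~D. Biamonte.
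\newblock Ground state spin logic.
\newblock {\em EPL}, 99:57004, 2012. arXiv:1205.1742.

\end{thebibliography}

\end{document}
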